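\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Admissibility of rank tests for independence\\ and serial dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical optimality properties of rank correlation tests in finite samples only compare them with other rank tests. We prove that, for every sample size and every critical value, the non-randomized one-sided Spearman test is admissible in the class of all tests of independence against positively quadrant dependent distributions with a density. The same is true for the normal scores and Savage tests and for Kendall's test of concordance. The circular rank serial correlation test of Wald and Wolfowitz is admissible against positively dependent circular Markov alternatives.
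\end{abstract}

\section{Introduction}\label{sec1}

The rank correlation of \citet{spearman} gives one of the oldest and most widely used tests of independence. For a bivariate sample with componentwise ranks $(R_{t1},R_{t2})$, $t=1,\dots,n$, its one-sided version rejects whenever
\begin{equation}\label{spear}
\sum_{t=1}^n R_{t1}R_{t2}>q .
\end{equation}
The standard nonparametric alternative for this test is positive quadrant dependence (PQD), which means that the joint distribution function dominates the product of its margins [see \citet{lehmann66}]. Against suitable parametric families, \eqref{spear} and related tests are locally most powerful among rank tests [see \citet{hajek} and \citet{genest}]. Serial versions go back to \citet{wald}, and their asymptotic theory was developed by \citet{hallin}.

These results leave a basic question open. Is there a test of the same level, based on the observations themselves, whose power is never smaller and sometimes larger than that of \eqref{spear}? The problem of the admissibility of a rank test among all tests is associated with Lehmann, who posed it for the two-sample Wilcoxon test [see \citet{lehmann86}]. Invariance does not answer it, as even best invariant tests can be inadmissible [see \citet{portnoy}]. Admissibility results for two-sample and one-way layout problems are reported by \citet{li}, but we are not aware of any for rank tests of independence or of serial dependence.

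The usual route to admissibility in a nonparametric model passes through its multinomial submodels [see \citet{cohen}]. It is closed if the margins are continuous, which is the case in which rank tests are distribution-free. The answer can really change in that case. \citet{brown88} showed that the best invariant estimator of a continuous distribution function is inadmissible under Cram\'er--von Mises loss, and that it can be improved by using the position of the sample relative to a fixed point. \citet{yu} obtained a similar result for the empirical distribution function under a weighted loss.

Here we show that no such improvement exists for \eqref{spear}. The result holds for all sample sizes and covers the linear rank statistics generated by supermodular score functions, including circular serial ones. The proof only uses the slope of the power function at the null hypothesis. We first modify a hypothetical better test so that it uses nothing but ranks in both tails. This is done with Ramsey's theorem, as in \citet{brunel} and \citet{moran}; a related approximation by invariant procedures appears in \citet{yuchow}. We then argue by induction on the number of observations between the tails, in the spirit of the stepwise Bayes method of \citet{hsuan} and \citet{brown81}. Each step reduces to a problem in which the statistician sees the ranks and the position of one fixed point among them. We solve that problem by treating the fixed point as an additional independent observation.

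Section~\ref{sec2} describes the tests and alternatives and gives examples. The results are stated in Section~\ref{sec3} and proved in Section~\ref{sec4}. Some technical steps are collected in Section~\ref{sec5}.

\section{Examples of linear rank tests and their local alternatives}\label{sec2}

We observe an array $X=(X_{tc})$ with $n\ge2$ rows and $d\ge1$ columns. Let $X_{(1)c}<\dots<X_{(n)c}$ be the order statistics of column $c$, and let $R_{tc}$ be the rank of $X_{tc}$ in that column. The null hypothesis is as follows.
\begin{itemize}
\item[(A0)] All entries are independent, and those in column $c$ have an unknown distribution function $F_c\in\cF$. Here $\cF$ is either the class of all continuous or the class of all absolutely continuous distribution functions.
\end{itemize}
We write $\Prob_F$ for this law, where $F=(F_1,\dots,F_d)$, and we identify distributions with their distribution functions. A \emph{link} is a triple $e=(r,s,\ell)$ of two columns $r,s$ and a lag $\ell\in\{0,\dots,n-1\}$. It is called \emph{serial} if $r=s$, and then we require $\ell\neq0$ and $n\ge3$. For a non-empty set $\cE$ of links we consider the statistic
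\begin{equation}\label{T}
T=\sum_{e=(r,s,\ell)\in\cE}\ \sum_{t=1}^n A^e(R_{tr},R_{t+\ell,s}),
\end{equation}
where time indices are read modulo $n$ and the $A^e$ are $n\times n$ matrices. The diagonal of $A^e$ plays no role for a serial link. We say that $A^e$ consists of the \emph{exact scores} of an integrable function $a$ on $(0,1)^2$ if
\begin{equation}\label{exact}
A^e(i,j)=\E\big[a(U_{(i)r},U_{(j)s})\big]\qquad(i\ne j\text{ if }r=s),
\end{equation}
where $U$ is an $n\times d$ array of independent variables, uniform on $(0,1)$.

Next we introduce local alternatives. For a bounded measurable function $b$ on $(0,1)^2$ put
\begin{equation}\label{Q}
Q_b(x,y)=\int_0^1\!\!\int_0^1\big(x-I(u\le x)\big)\big(y-I(v\le y)\big)\,b(u,v)\,du\,dv,
\end{equation}
where $I(\cdot)$ is the indicator function. We call $b$ \emph{centered} if its integral with respect to either variable vanishes. In this case $Q_b(x,y)=\int_0^x\int_0^y b$. Any $b$ can be centered by subtracting a function of the form $b_1(u)+b_2(v)$, and this does not change $Q_b$.

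Let $\cB$ be the set of all bounded measurable $b$ with $Q_b\ge0$. Let $\cB_+$ be the set of centered $b\in\cB$ such that $Q_b(x,y)\ge\eps\, x(1-x)y(1-y)$ for some $\eps>0$. An example is $(u-\frac12)(v-\frac12)$. For $b\in\cB_+$, a link $e=(r,s,\ell)$ and small $\theta>0$, we define the probability measure $\Prob^e_{F,b,\theta}$ by
\begin{equation}\label{alt}
\frac{d\Prob^e_{F,b,\theta}}{d\Prob_F}\ \propto\ \prod_{t=1}^n\Big(1+\theta\, b\big(F_r(X_{tr}),F_s(X_{t+\ell,s})\big)\Big).
\end{equation}

\begin{example}\label{ex}\quad
\begin{itemize}
\item[(i)] Let $d=2$ and $\cE=\{(1,2,0)\}$. Under \eqref{alt} the rows are i.i.d.\ with copula $xy+\theta Q_b(x,y)$, and hence PQD. The score function $a(u,v)=uv$ gives Spearman's test \eqref{spear}. The normal scores test corresponds to $\Phi^{-1}(u)\Phi^{-1}(v)$, where $\Phi$ is the standard normal distribution function, and the Savage test corresponds to $\log(1-u)\log(1-v)$.
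\item[(ii)] Let $d\ge2$, $\cE=\{(r,s,0):r<s\}$ and $A^e(i,j)=ij$. Then $T$ is an increasing affine function of the coefficient of concordance of \citet{kendall}.
\item[(iii)] Let $d=1$, $\cE=\{(1,1,1)\}$ and $A^e(i,j)=ij$. Dropping the column index, we obtain the circular rank serial correlation of \citet{wald},
\begin{equation}\label{ww}
T=R_1R_2+R_2R_3+\dots+R_{n-1}R_n+R_nR_1 .
\end{equation}
The alternatives \eqref{alt} are then Markov fields on the circle. Several links $(1,1,\ell)$ give weighted sums of circular rank autocorrelations.
\end{itemize}
\end{example}

\section{Admissibility of linear rank tests}\label{sec3}

\subsection{Local comparison with arbitrary tests}

A test is a measurable function of $X$ with values in $[0,1]$. A function $a$ is \emph{supermodular} if $a(u,v)+a(u',v')\ge a(u,v')+a(u',v)$ whenever $u\le u'$ and $v\le v'$. We need one assumption on the scores.
\begin{itemize}
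\item[(A1)] For each $e\in\cE$, either $A^e$ consists of the exact scores of an integrable supermodular function, or $A^e(i,j)=w_e\,ij$ with $w_e\ge0$.
\end{itemize}
The second case is contained in the first unless $e$ is serial. All statistics in Example~\ref{ex} satisfy (A1), provided that the weights in (iii) are non-negative.

\begin{theorem}\label{main}
Assume (A0) and (A1), let $q\in\mathbb{R}$, and let $\alpha$ be the size of the test $\varphi=I(T>q)$. Let $\tilde\varphi$ be any test such that
\begin{itemize}
\item[(a)] $\E_F\tilde\varphi\le\alpha$ for all $F\in\cF^d$;
\item[(b)] for each $e\in\cE$, $F\in\cF^d$ and $b\in\cB_+$, we have $\E^e_{F,b,\theta}\tilde\varphi\ge\E^e_{F,b,\theta}\varphi$ for all sufficiently small $\theta>0$.
\end{itemize}
Then $\tilde\varphi=\varphi$ holds $\Prob_F$-almost surely for every $F\in\cF^d$.
\end{theorem}

The competitor $\tilde\varphi$ may be randomized, and no invariance, monotonicity or continuity is required of it.

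\subsection{Tests of independence and of randomness}

A test of size $\alpha$ is \emph{admissible} against a class of alternatives if every level $\alpha$ test with at least its power on this class has exactly its power on this class. Let $\mathcal{K}_d$ be the class of laws under which the rows of $X$ are i.i.d., with margins in $\cF$ and an absolutely continuous copula, such that the coordinates are pairwise PQD and not mutually independent. If $\cF$ consists of the absolutely continuous distributions, then $\mathcal{K}_2$ corresponds to all dependent PQD distributions with a Lebesgue density.

\begin{corollary}\label{indep}
Assume (A0) and (A1), and suppose that all links have lag $0$. Then $I(T>q)$ is admissible against $\mathcal{K}_d$ for every $n$ and $q$. In particular, this holds for the one-sided Spearman, normal scores and Savage tests, and for Kendall's test of concordance.
\end{corollary}

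If a family of positive copula densities $c_\theta$ is totally positive of order two for $\theta>0$, then its score function $\lim_{\theta\downarrow0}\theta^{-1}\log c_\theta$ at independence is supermodular whenever the limit exists. If it is also integrable, Corollary~\ref{indep} applies to the associated linear rank test.

Only finitely many sizes are attained by \eqref{spear}. The next result shows that admissibility can be kept at every size if the boundary of the critical region is divided suitably.

\begin{theorem}\label{size}
Assume (A0) with $d=2$ and let $\alpha\in(0,1)$. There are a number $q$ and a rank test of exact size $\alpha$, admissible against $\mathcal{K}_2$, which rejects if $\sum_tR_{t1}R_{t2}>q$ and accepts if $\sum_tR_{t1}R_{t2}<q$.
\end{theorem}

For $d=1$, let $\mathcal{M}$ be the class of positively dependent circular Markov alternatives. These are the laws which have a density proportional to $\prod_{t=1}^ng(X_t,X_{t+1})$ with respect to some $\Prob_F$, where $g\ge0$, and under which $X_1,X_2$ are PQD and not independent.

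\begin{corollary}\label{serial}
Assume (A0) and (A1) with $d=1$ and $\cE=\{(1,1,1)\}$. Then $I(T>q)$ is admissible against $\mathcal{M}$ for every $n\ge3$ and $q$. In particular, this holds for the Wald--Wolfowitz statistic \eqref{ww}.
\end{corollary}

\begin{remark}
Singular copulas have to be excluded in Corollary~\ref{indep}. Consider a test \eqref{spear} of size less than one, and modify it by also rejecting whenever $X_{t1}=X_{t2}$ for some $t$. This does not change the size. It increases the power against proper mixtures of the independence and comonotone copulas with equal margins.
\end{remark}

\begin{remark}
The proof uses that, for each link, every entry of column $r$ occurs exactly once as the first argument in \eqref{T}, and every entry of column $s$ exactly once as the second. It therefore does not cover the non-circular version of \eqref{ww}. We also make no claim about two-sided tests, about Kendall's $\tau$, or about the version of \eqref{spear} that randomizes uniformly on the boundary.
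\end{remark}

\section{Proofs}\label{sec4}

\subsection{Proof of Theorem \ref{main} -- main arguments}\label{mainarg}

Fix $F^0\in\cF^d$. We have to show that $\psi=\tilde\varphi-\varphi$ vanishes $\Prob_{F^0}$-almost surely. Let $\cD$ be the class of distributions on $(0,1)$ with a bounded density. The quantile function of $F^0_c$ is strictly increasing and transforms each $G\in\cD$ into $G\circ F^0_c\in\cF$. After composing the tests with these quantile functions, we may therefore assume that they are defined on $(0,1)^{n\times d}$ and that (a) and (b) hold for all $F\in\cD^d$. The claim is then that $\psi=0$ Lebesgue almost everywhere.

By (a) we have $\E_F\psi\le0$. Expanding the product \eqref{alt} in powers of $\theta$, we obtain from (b) that
\begin{equation}\label{first}
\E_F\psi=0\qquad\text{and}\qquad
\E_F\Big[\psi\sum_{t=1}^nb\big(F_r(X_{tr}),F_s(X_{t+\ell,s})\big)\Big]\ge0
\end{equation}
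for all $F\in\cD^d$, $(r,s,\ell)\in\cE$ and $b\in\cB_+$. The inequality extends to all centered $b\in\cB$, because $b+\eps(u-\frac12)(v-\frac12)\in\cB_+$ for every $\eps>0$.

Let $\Av$ denote the average of a function over the $(n!)^d$ rearrangements of the entries within the columns. Under every $\Prob_F$ this is the conditional expectation given the order statistics. By \eqref{first} and Lemma~\ref{complete} in the Appendix, $\Av\psi=0$ almost everywhere. Define
\begin{equation}\label{H}
H^e_{ij}=\Av\Big[\psi\sum_{t=1}^nI(R_{tr}=i,\ R_{t+\ell,s}=j)\Big],\qquad e=(r,s,\ell)\in\cE,
\end{equation}
and write $\|H\|=\sum_{e,i,j}|H^e_{ij}|$ and $\langle H,A\rangle=\sum_{e,i,j}H^e_{ij}A^e(i,j)$. The functions $H^e_{ij}$ are bounded by $1$ in absolute value and symmetric within each column. They have the following properties, where pointwise statements are meant almost everywhere.
\begin{itemize}
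\item[(H1)] All row and column sums of $H^e$ vanish, and so does its diagonal if $e$ is serial.
\item[(H2)] For all $e=(r,s,\ell)\in\cE$, $F\in\cD^d$ and $b\in\cB$,
\[
\E_F\sum_{i,j}H^e_{ij}(X)\,b\big(F_r(X_{(i)r}),F_s(X_{(j)s})\big)\ge0 .
\]
\item[(H3)] $\langle H,A\rangle\le-\eta\|H\|$ for a constant $\eta>0$.
\end{itemize}
Indeed, each row and column sum equals $\Av\psi$. For centered $b$, (H2) restates the inequality in \eqref{first}, and by (H1) centering does not change its left-hand side. To see (H3), note that $T$ takes finitely many values. After increasing $q$ slightly, which does not change $\varphi$, we have $|T-q|\ge\eta_0>0$. As $\psi\le0$ on $\{T>q\}$ and $\psi\ge0$ on $\{T<q\}$,
\begin{equation}\label{sign}
\langle H,A\rangle=\Av[\psi\,(T-q)]\le-\eta_0\Av|\psi| .
\end{equation}
Now (H3) follows from $\|H\|\le n|\cE|\Av|\psi|$.

Let $\cH$ be the set of all families $H=(H^e_{ij})$ of measurable functions from $(0,1)^{n\times d}$ to $[-1,1]$ which are symmetric within each column and satisfy (H1)--(H3) with a given $\eta>0$. In view of \eqref{sign}, the theorem follows from
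\begin{equation}\label{zero}
\cH=\{0\}.
\end{equation}

Suppose that \eqref{zero} is false. Then there are $H\in\cH$ and $\delta\in(0,\frac12)$ such that $H$ is not almost everywhere zero on $(\delta,1-\delta)^{n\times d}$. We call an entry \emph{left}, \emph{inner} or \emph{right} if it lies in $(0,\delta)$, $(\delta,1-\delta)$ or $(1-\delta,1)$, respectively. Left and right entries are called \emph{outer}. The uniform distributions on the three intervals are denoted by $\lambda_-$, $\lambda_0$ and $\lambda_+$. The following lemma is proved in Section~\ref{sec:ramsey}.

\begin{lemma}\label{ramsey}
For every $H\in\cH$ there is an $H^*\in\cH$ which agrees with $H$ on $(\delta,1-\delta)^{n\times d}$, and which depends only on the inner entries and the number of left entries of each column.
\end{lemma}

We replace $H$ by $H^*$. For $l\in\{0,\dots,n\}^d$ let $S_l$ be the set of arrays with exactly $l_c$ inner entries in column $c$, for $c=1,\dots,d$. Put $w_c=(n+1)^{c-1}$ and $w(l)=\sum_cw_cl_c$. The numbers $w(l)$ are distinct. Among all $l$ for which $H$ is not almost everywhere zero on $S_l$, let $k$ be the one with the smallest value of $w$. We show in Section~\ref{sec:inner} that, almost everywhere on $S_k$ and for every $e=(r,s,\ell)\in\cE$,
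\begin{equation}\label{inner}
H^e_{ij}(X)=0\qquad\text{if $X_{(i)r}$ or $X_{(j)s}$ is inner.}
\end{equation}

Consider an array in $S_k$ with $J_c$ left entries in column $c$, and let $J=(J_1,\dots,J_d)$. The $i$th smallest outer entry of column $r$ and the $j$th smallest outer entry of column $s$ have the ranks
\[
i^*=i+k_rI(i>J_r)\qquad\text{and}\qquad j^*=j+k_sI(j>J_s).
\]
Let $M^e_{ij}(J)$ be the mean of $H^e_{i^*j^*}$ when the inner entries are independent with distribution $\lambda_0$. For each $c$ let $V_{(1)c}<\dots<V_{(n-k_c)c}$ be an ordered uniform sample of size $n-k_c$ from $(0,1)$, these samples being independent. For $p\in(0,1)^d$ let $J_c(p)$ be the number of points of the $c$th sample below $p_c$. In Section~\ref{sec:marked} we prove that
\begin{equation}\label{marked}
\E\sum_{i,j}M^e_{ij}\big(J(p)\big)\,b\big(V_{(i)r},V_{(j)s}\big)\ge0\qquad\text{for all }p\in(0,1)^d\text{ and }b\in\cB .
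\end{equation}
The next lemma, proved in Section~\ref{sec:ghost}, is the only place where (A1) is used.

\begin{lemma}\label{ghost}
Under (A1), the inequalities \eqref{marked} imply $\sum_J\sum_{i,j}M^e_{ij}(J)A^e(i^*,j^*)\ge0$, where $J$ runs through $\prod_c\{0,\dots,n-k_c\}$.
\end{lemma}

We add these inequalities over $e\in\cE$. By \eqref{inner}, the result says that the means of $\langle H,A\rangle$ over the parts of $S_k$ indexed by $J$ have a non-negative sum. By (H3) this forces $H=0$ almost everywhere on $S_k$, contrary to the choice of $k$. Hence \eqref{zero} holds. \hfill$\Box$

\subsubsection{Proof of (\ref{inner})}\label{sec:inner}

Fix $e=(r,s,\ell)$. Let $F\in\cD^d$ have densities which are bounded away from zero. For signed measures $\sigma,\tau$ on $(0,1)$ with bounded densities, define the bilinear form
\[
G_F(\sigma,\tau)=\E_F\sum_{i,j}H^e_{ij}(X)\,\frac{d\sigma}{dF_r}(X_{(i)r})\,\frac{d\tau}{dF_s}(X_{(j)s}).
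\]
Write $\sigma\succeq0$ if $\sigma$ has total mass zero and $\sigma((0,x])\le0$ for all $x$. If $\sigma\succeq0$ and $\tau\succeq0$, the function
\[
b(u,v)=\frac{d\sigma}{dF_r}\big(F_r^{-1}(u)\big)\,\frac{d\tau}{dF_s}\big(F_s^{-1}(v)\big)
\]
is bounded and centered, and $Q_b(F_r(x),F_s(y))=\sigma((0,x])\,\tau((0,y])\ge0$. Thus $G_F(\sigma,\tau)\ge0$ by (H2).

Let $\Delta=\lambda_+-\lambda_-$. We claim that for arbitrary $\sigma$ and $\tau$
\begin{equation}\label{harnack}
|G_F(\sigma,\tau)|\le C^2\,G_F(\Delta,\Delta),
\end{equation}
where $C$ depends only on upper bounds for the absolute values of the densities of $\sigma$, $\tau$, $F_r$ and $F_s$. By (H1) we have $G_F(F_r,\cdot)=G_F(\cdot,F_s)=0$. After subtracting multiples of $F_r$ and $F_s$, we may therefore assume that $\sigma$ and $\tau$ have total mass zero and densities bounded by $C$ in absolute value. Then
\[
|\sigma((0,x])|\le C\min\{x,1-x\}\le-C\Delta((0,x]),
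\]
so that $C\Delta\pm\sigma\succeq0$, and likewise $C\Delta\pm\tau\succeq0$. Consequently
\[
0\le G_F(C\Delta-\sigma,C\Delta\pm\tau)+G_F(C\Delta+\sigma,C\Delta\mp\tau)=2C^2G_F(\Delta,\Delta)\mp2G_F(\sigma,\tau),
\]
which proves \eqref{harnack}.

Put $h(X)=H^e_{R_{1r}R_{2s}}(X)$. By symmetry, $G_F(\sigma,\tau)$ is a constant multiple of the integral of $h$ in which $X_{1r}$ is integrated with respect to $\sigma$, $X_{2s}$ with respect to $\tau$, and every other entry of column $c$ with respect to $F_c$. The constant is $n^2$ if $r\ne s$ and $n(n-1)$ if $r=s$.

Now let $\mu_1,\dots,\mu_d$ be measures on $(0,1)$ with densities bounded above and away from zero. For $\eps\in(0,1)$, let $F^\eps_c$ be obtained by multiplying $\mu_c$ by $\eps^{w_c}$ on the inner interval and normalizing. The normalizing constants stay between two positive numbers, and the densities of the $F_c^\eps$ are bounded above uniformly in $\eps$. Suppose that each of $\sigma$ and $\tau$ is concentrated either on the inner interval or on its complement, and put
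\[
w_0=w_rI(\sigma\text{ is inner})+w_sI(\tau\text{ is inner}).
\]
Splitting the integral according to the sets $S_l$ gives
\begin{equation}\label{expand}
G_{F^\eps}(\sigma,\tau)=C_\eps\sum_l\eps^{\,w(l)-w_0}\,\Gamma_l(\sigma,\tau).
\end{equation}
Here $C_\eps$ stays between two positive constants, and $\Gamma_l(\sigma,\tau)$ is the integral of $h$ over $S_l$ with respect to $\sigma$, $\tau$ and the measures $\mu_c$. By the choice of $k$, we have $\Gamma_l=0$ whenever $w(l)<w(k)$.

For $\sigma=\tau=\Delta$ we have $w_0=0$, and hence $G_{F^\eps}(\Delta,\Delta)=O(\eps^{w(k)})$ as $\eps\to0$. By \eqref{harnack}, the left-hand side of \eqref{expand} is then $O(\eps^{w(k)})$ for all $\sigma$ and $\tau$. It follows that $\Gamma_k(\sigma,\tau)=0$ whenever $w_0>0$.

The function
\[
h(X)\,I(X\in S_k)\,I(X_{1r}\text{ or }X_{2s}\text{ is inner})
\]
therefore has integral zero for all choices of $\sigma,\tau,\mu_1,\dots,\mu_d$. Within each column, it is symmetric in the entries other than $X_{1r}$ and $X_{2s}$. We apply Lemma~\ref{complete}, with $X_{1r}$ and $X_{2s}$ as two groups of size one, and find that the function vanishes almost everywhere. Every pair $(i,j)$, with $i\neq j$ if $r=s$, equals $(R_{1r},R_{2s})$ after a rearrangement within the columns. This proves \eqref{inner}. \hfill$\Box$

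\subsubsection{Proof of (\ref{marked})}\label{sec:marked}

By (H1) and \eqref{inner}, the matrices $M^e(J)$ have vanishing row and column sums. We may therefore assume that $b$ is centered. Put
\[
\nu_c=p_c\lambda_-+(1-p_c)\lambda_+,\qquad F^\eps_c=\frac{\nu_c+\eps^{w_c}\lambda_0}{1+\eps^{w_c}},
\]
and define $b^\eps$ by
\[
b^\eps\big(F^\eps_r(x),F^\eps_s(y)\big)=b\big(\nu_r(x),\nu_s(y)\big)\,I(x\text{ and }y\text{ are outer}).
\]
This function is bounded and centered. It belongs to $\cB$ because
\[
Q_{b^\eps}\big(F^\eps_r(x),F^\eps_s(y)\big)=\frac{Q_b(\nu_r(x),\nu_s(y))}{(1+\eps^{w_r})(1+\eps^{w_s})}\ge0 .
\]
We apply (H2) to $F^\eps$ and $b^\eps$ and obtain
\[
\sum_l\Prob_{F^\eps}(S_l)\ \E_{F^\eps}\Big[\sum_{i,j}H^e_{ij}(X)\,b^\eps\big(F^\eps_r(X_{(i)r}),F^\eps_s(X_{(j)s})\big)\,\Big|\,S_l\Big]\ge0 .
\]
The conditional expectations do not depend on $\eps$, and they vanish if $w(l)<w(k)$. Moreover, $\eps^{-w(l)}\Prob_{F^\eps}(S_l)$ has a finite positive limit as $\eps\to0$. Hence the conditional expectation given $S_k$ is non-negative.

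Given $S_k$, the inner entries form samples from $\lambda_0$ and are independent of the outer entries. The function $\nu_c$ transforms the outer entries of column $c$ into a uniform sample of size $n-k_c$, and an entry is left precisely if its image lies below $p_c$. Since $H$ depends on the outer entries only through $J$, the conditional expectation given $S_k$ is the left-hand side of \eqref{marked}. \hfill$\Box$

\subsection{Proof of Lemma \ref{ghost}}\label{sec:ghost}

Let $p$ be uniform on $(0,1)^d$ and independent of the samples $V$, and write $J=J(p)$. Then $J$ is uniformly distributed on its range. Given $J$, the columns are independent, and the points $V_{(i)c}$ together with $p_c$ form an ordered uniform sample of size $n-k_c+1$ in which $p_c$ has rank $J_c+1$. We construct a uniformly bounded random function $b\in\cB$ such that $(p,b)$ is independent of $V$ and
\begin{equation}\label{repr}
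\E\big[b(V_{(i)r},V_{(j)s})\,\big|\,J\big]=A^e(i^*,j^*)\qquad(i\ne j\text{ if }r=s).
\end{equation}
The lemma then follows by integrating \eqref{marked} with respect to the law of $(p,b)$.

For a function $f$ of one variable put $(Qf)(x)=\int_0^1(x-I(u\le x))f(u)\,du$. Then $Q_{f\otimes g}=Qf\otimes Qg$, and $Q$ annihilates constants. The image of $I(\cdot>z)$ under $Q$ is $K(\cdot,z)$, where
\begin{equation}\label{green}
K(x,z)=\min\{x,z\}-xz,\qquad 0\le K(x,z)\le x(1-x),\qquad \int_0^1K(x,z)\,dz=\frac{x(1-x)}2 .
\end{equation}

\subsubsection{Exact scores}

It suffices to treat polynomials $a$ with $\partial_1\partial_2a\ge0$. To see this, let $a$ be integrable and supermodular, and let $a_{ij}$, $0\le i,j\le N$, be its means over the squares of the grid with mesh $1/(N+1)$. The mixed differences of $(a_{ij})$ are non-negative. Hence the Kantorovich polynomial
\[
\sum_{i,j=0}^Na_{ij}\binom Ni\binom Nj u^i(1-u)^{N-i}v^j(1-v)^{N-j}
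\]
has a non-negative mixed derivative. These polynomials converge to $a$ in $L^1$, since the construction is a contraction on $L^1$ and converges uniformly for continuous functions on $[0,1]^2$. The pairs in \eqref{exact} have bounded densities, so the exact scores converge as well. The inequality asserted in the lemma passes to the limit.

For each column $c$ we now define a random linear operator $L_c$ on polynomials in one variable. We drop the index $c$ and distinguish two cases.

\medskip
\noindent\textbf{Case $k\ge1$.} Let $\gamma=0$ if $k=1$. Otherwise let $\gamma$ have the Beta$(k-1,n-k+2)$ distribution, independently of all other variables. Put
\[
\vartheta(u)=(1-\gamma)u+\gamma I(u>p),\qquad Lf=f\circ\vartheta .
\]
Given $J$, the points $V_{(i)}$ and $p$ determine $n-k+2$ spacings with a Dirichlet$(1,\dots,1)$ distribution. We multiply them by $1-\gamma$ and insert a spacing of length $\gamma$ at $p$. By the aggregation property of the Dirichlet distribution, the result is distributed like the spacings of $n$ uniform points in which the $k-1$ spacings between $U_{(J+1)}$ and $U_{(J+k)}$ have been merged. Hence, given $J$,
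\begin{equation}\label{dirichlet}
\big(\vartheta(V_{(i)})\big)_{i\le n-k}\ \overset{\mathcal{D}}{=}\ \big(U_{(i^*)}\big)_{i\le n-k}.
\end{equation}
We have $Lf=f(0)+\int_0^1f'(z)I(\vartheta(\cdot)>z)\,dz$, and $\{\vartheta>z\}$ is an interval with right endpoint $1$. By \eqref{green},
\begin{equation}\label{kernel}
(QLf)(x)=\int_0^1\tilde K(x,z)f'(z)\,dz\qquad\text{with a kernel }\tilde K\ge0 .
\end{equation}

\medskip
\noindent\textbf{Case $k=0$.} Now the point $p$ does not stand for any observation, and its effect on the ranks has to be removed. Put
\[
(Df)(u)=\big(u-I(u>p)\big)f'(u),\qquad Lf=f+\frac{Df}{n+1}.
\]
We claim that for every polynomial $P$ in $n$ variables
\begin{equation}\label{stein}
\E\Big[P(V)+\frac1{n+1}\sum_{i=1}^n\big(V_{(i)}-I(i>J)\big)\,\partial_iP(V)\,\Big|\,J\Big]=\E\,P(U_{(1)},\dots,U_{(n)}),
\end{equation}
where $V=(V_{(1)},\dots,V_{(n)})$. Given $J$, this vector has the density $(n+1)!\,g(v)$ on the simplex $0=v_0<v_1<\dots<v_n<v_{n+1}=1$, where $g(v)=v_{J+1}-v_J$. The function $g$ is affine. It equals $1$ at the vertex $o=(I(i>J))_{i\le n}$ and vanishes on the opposite facet, while $v-o$ is tangent to all other facets. Thus the vector field $g(v)P(v)(v-o)$ has no flux through the boundary. Since $\operatorname{div}(g(v)(v-o))=(n+1)g(v)-1$, the divergence theorem gives
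\[
\int g(v)\big[(n+1)P(v)+(v-o)\cdot\nabla P(v)\big]\,dv=\int P(v)\,dv .
\]
Multiplication by $n!$ yields \eqref{stein}.

Next, $(QDf)(x)=\int_0^1\Lambda(x,z)f'(z)\,dz$, where
\begin{equation}\label{lambda}
\Lambda(x,z)=\big(x-I(z\le x)\big)\big(z-I(z>p)\big)\ge-K(x,z).
\end{equation}
Indeed, $\Lambda(x,z)\ge-(1-x)z$ for $z\le x$, and $\Lambda(x,z)\ge-x(1-z)$ for $z>x$. Hence \eqref{kernel} holds in this case as well, with $\tilde K=K+\Lambda/(n+1)$.

\medskip
We can now define $b$. If $r\ne s$, or if $r=s$ and $k_r\ge1$, let $b=(L_r\otimes L_s)a$. Then \eqref{repr} follows from \eqref{dirichlet}, \eqref{stein} and the conditional independence of different columns. Applying \eqref{kernel} to the monomials in $a$, we get
\[
Q_b(x,y)=\int_0^1\!\!\int_0^1\tilde K_r(x,z)\,\tilde K_s(y,z')\,\partial_1\partial_2a(z,z')\,dz\,dz'\ge0 .
\]
If $r=s$ and $k_r=0$, let $b=a+(D_1a+D_2a)/(n+1)$, where $D_1$ and $D_2$ denote $D$ acting on the first and on the second variable. Then \eqref{repr} is \eqref{stein} with $P(v)=a(v_i,v_j)$. Now $Q_b$ is the integral of $\partial_1\partial_2a$ against the kernel
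\[
K\otimes K+\frac{\Lambda\otimes K+K\otimes\Lambda}{n+1}\ \ge\ \Big(1-\frac2{n+1}\Big)K\otimes K\ \ge\ 0,
\]
where we used \eqref{lambda}. In all cases $b\in\cB$.

\subsubsection{The scores $ij$ for a serial link}

Let $r=s$ and $A^e(i,j)=ij$. We again drop the column index and put $N=n-k+2$. Given $J$, the point $V_{(i)}$ is the order statistic of rank $i'=i+I(i>J)$ in a uniform sample of size $N-1$. The first two moments of uniform order statistics give, conditionally on $J$,
\[
\E V_{(i)}=\frac{i'}N,\qquad \E\min\{V_{(i)},V_{(j)}\}=\frac{\min\{i',j'\}}N,\qquad \E[V_{(i)}V_{(j)}]=\frac{i'j'+\min\{i',j'\}}{N(N+1)} .
\]
Since $i^*=i'+(k-1)I(V_{(i)}>p)$, the identity \eqref{repr} holds for
\begin{align*}
b(u,v)={}&N(N+1)uv-N\min\{u,v\}\\
&+(k-1)N\big[uI(v>p)+vI(u>p)\big]+(k-1)^2I(u>p)I(v>p).
\end{align*}
It remains to check that $Q_b\ge0$. Write $\rho=x(1-x)y(1-y)$. By \eqref{green}, the transform \eqref{Q} of $uv$ equals $\rho/4$. The transform of $\min\{u,v\}=\int_0^1I(u>z)I(v>z)\,dz$ lies in $[0,\rho/2]$. The transform of the expression in square brackets lies in $[0,\rho]$, and that of the last term is non-negative. For $k\ge1$ we obtain $Q_b\ge N(N-1)\rho/4\ge0$. For $k=0$ we obtain
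\[
Q_b\ge\Big(\frac{N(N+1)}4-\frac N2-N\Big)\rho=\frac{N(N-5)}4\,\rho\ge0,
\]
because $N=n+2\ge5$. This completes the proof of Lemma~\ref{ghost}. \hfill$\Box$

\subsection{Proof of Corollaries \ref{indep} and \ref{serial} and of Theorem \ref{size}}

For links with lag $0$, the laws \eqref{alt} belong to $\mathcal{K}_d$. In the setting of Corollary~\ref{serial} they belong to $\mathcal{M}$ for small $\theta$, as we verify in Section~\ref{sec:markov}. A level $\alpha$ test with at least the power of $I(T>q)$ therefore satisfies the conditions of Theorem~\ref{main}. It thus agrees with $I(T>q)$ almost surely under every $\Prob_F$. Each law in $\mathcal{K}_d$ or $\mathcal{M}$ is dominated by some $\Prob_F$, and both corollaries follow.

We turn to Theorem~\ref{size}. Define the permutation $\pi$ by $\pi(R_{t1})=R_{t2}$. The densities of the $n^2$ pairs $(U_{(i)1},U_{(j)2})$ are linearly independent polynomials. Hence every $n\times n$ matrix consists of the exact scores of some polynomial. Choose a polynomial $a_1$ with exact scores $j(n+1)^i$, and put $a(u,v)=(n+1)^2uv+\eps a_1(u,v)$. The corresponding statistic is
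\[
T=\sum_{i=1}^ni\,\pi(i)+\eps\sum_{i=1}^n\pi(i)(n+1)^i .
\]
For small $\eps>0$, the function $a$ is supermodular, $T$ respects all strict inequalities between the values of $\sum_ii\,\pi(i)$, and $T$ takes different values at different permutations.

Choose a value $q_0$ of $T$ and $\beta\in[0,1]$ such that $\varphi=I(T>q_0)+\beta I(T=q_0)$ has size $\alpha$. Let $\pi_0$ be the permutation with $T=q_0$. Then $\varphi$ has the required form, with $q=\sum_ii\,\pi_0(i)$.

Let $\tilde\varphi$ be a level $\alpha$ test with at least the power of $\varphi$ on $\mathcal{K}_2$, and put $\psi=\tilde\varphi-\varphi$. As in Section~\ref{mainarg}, we have $\Av\psi=0$, and the matrix $H$ in \eqref{H} satisfies (H1) and (H2). Moreover,
\[
|H_{ij}|=\Big|\Av\big[\psi\,\big(I(\pi(i)=j)-I(\pi_0(i)=j)\big)\big]\Big|\le\Av\big[|\psi|\,I(\pi\ne\pi_0)\big],
\]
and for some $\eta_0>0$
\[
\langle H,A\rangle=\Av[\psi\,(T-q_0)]\le-\eta_0\Av\big[|\psi|\,I(\pi\ne\pi_0)\big].
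\]
Thus (H3) holds, and $H=0$ by \eqref{zero}. It follows that $\psi=0$ almost everywhere on $\{\pi\ne\pi_0\}$, and then also $\Av[\psi I(\pi=\pi_0)]=0$. Given the order statistics, the arrays with $\pi=\pi_0$ differ only by a permutation of the rows. Hence the average of $\psi$ over all permutations of the rows vanishes almost everywhere, and the two tests have the same power on $\mathcal{K}_2$. \hfill$\Box$

\section{Appendix: technical details}\label{sec5}

\subsection{Auxiliary results}

Both lemmas in this section are standard. The first expresses the completeness of the order statistics.

\begin{lemma}\label{complete}
Let $f$ be a bounded measurable function of finitely many groups of variables in $(0,1)$, symmetric within each group, and let $n_g$ be the size of group $g$. Suppose that $\int f\,d\bigotimes_g\mu_g^{\otimes n_g}=0$ for all probability measures $\mu_g$ with densities bounded above and away from zero. Then $f=0$ almost everywhere.
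\end{lemma}

\begin{proof}
By homogeneity and dominated convergence, the integral vanishes for all measures $\mu_g$ with bounded non-negative densities. Take the densities $\sum_{i\le n_g}z_{gi}I(\cdot\in B_{gi})$, where the $B_{gi}$ are Borel sets and $z_{gi}\ge0$. The integral is a polynomial in the $z_{gi}$. By symmetry, the coefficient of $\prod_{g,i}z_{gi}$ is a positive multiple of the integral of $f$ over $\prod_{g,i}B_{gi}$. Hence $f$ has integral zero over every measurable rectangle.
\end{proof}

The theorem of \citet{ramsey30} states that if the $m$-element subsets of an infinite set are colored with finitely many colors, then some infinite subset has all its $m$-element subsets of one color. We use the following consequence [compare \citet{brunel}].

\begin{lemma}\label{limit}
Let $f$ map the increasing $m$-tuples from an infinite set of positive integers into a compact metric space. Then there is an infinite subset $\mathbb{M}$ such that $f(l_1,\dots,l_m)$ converges as $l_1\to\infty$, where $l_1<\dots<l_m$ range over $\mathbb{M}$.
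\end{lemma}

\begin{proof}
For each $j$, partition the space into finitely many sets of diameter at most $1/j$. Ramsey's theorem gives infinite sets $\mathbb{M}_1\supset\mathbb{M}_2\supset\cdots$ such that the values of $f$ on tuples from $\mathbb{M}_j$ form a set of diameter at most $1/j$. The closures of these sets have a common point. It is the required limit if $\mathbb{M}$ is an increasing sequence whose $j$th term lies in $\mathbb{M}_j$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec4}}

\subsubsection{Proof of Lemma \ref{ramsey}}\label{sec:ramsey}

We start with two properties of $\cH$. First, $\cH$ is closed in the weak$^*$ topology of $L^\infty$. Indeed, (H1), (H3) and the bound $|H^e_{ij}|\le1$ amount to finitely many linear inequalities which hold almost everywhere. Such inequalities are preserved under weak$^*$ limits, and so is symmetry. Each inequality in (H2) concerns the integral of $H$ against a fixed bounded function.

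Second, let $\chi_1,\dots,\chi_d$ be strictly increasing maps of $(0,1)$ into itself with finitely many linear pieces, where jumps are allowed. Let $\chi$ act on arrays by applying $\chi_c$ to column $c$. Then $H\circ\chi\in\cH$ for every $H\in\cH$. This holds because $\chi$ preserves ranks, preimages of null sets are null sets, and the image $G_c$ of any $F_c\in\cD$ under $\chi_c$ belongs to $\cD$ and satisfies $G_c\circ\chi_c=F_c$.

For $l\ge1$ let $B^-_l=(2^{-l}\delta,2^{1-l}\delta)$ and $B^+_l=1-B^-_l$. Fix the numbers $J_c$ of left entries and $k_c$ of inner entries of each column, and suppose that the total number $m$ of outer entries is positive. We list the outer entries in $2d$ groups: the left entries of column~1, the right entries of column~1, the left entries of column~2, and so on. For $l_1<\dots<l_m$, let $H_{J,k}(l_1,\dots,l_m)$ be obtained from $H$ by averaging the $i$th outer entry uniformly over $B^-_{l_i}$ or $B^+_{l_i}$, according to its side, for $i=1,\dots,m$.

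The result is a function of the inner entries. Its components lie in the unit ball of an $L^\infty$ space, which is compact and metrizable in the weak$^*$ topology. We apply Lemma~\ref{limit} successively to the finitely many pairs $(J,k)$. This gives an infinite set $\mathbb{M}$ and functions $H^*_{J,k}$ such that, in the weak$^*$ topology,
\begin{equation}\label{conv}
H_{J,k}(l_1,\dots,l_m)\longrightarrow H^*_{J,k}\qquad(l_1\to\infty,\ l_1<\dots<l_m\in\mathbb{M}).
\end{equation}
On arrays with counts $(J,k)$ we define $H^*$ as $H^*_{J,k}$ evaluated at the inner entries. On arrays without outer entries we put $H^*=H$. It remains to show that $H^*\in\cH$.

For $N\ge1$ choose $2dN$ elements of $\mathbb{M}$ which exceed $N$. Divide them into $2d$ consecutive blocks of size $N$, and assign the blocks to the $2d$ groups in the above order. Let $\chi^N_c$ be the identity on the inner interval. Divide $(0,\delta)$ into $N$ equal subintervals, and let $\chi^N_c$ map them linearly and in an order-preserving way onto the intervals $B^-_l$, where $l$ runs through the block for the left entries of column $c$. Define $\chi^N_c$ on $(1-\delta,1)$ in the same way. Then $H\circ\chi^N\in\cH$, and it suffices to prove that $H\circ\chi^N\to H^*$ in the weak$^*$ topology.

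We restrict attention to a region on which each entry is prescribed to be left, inner or right. If all entries are inner there is nothing to prove. Otherwise it is enough to integrate against products $f_1f_2$, where $f_1$ is a uniformly continuous function of the outer entries and $f_2$ is a bounded function of the inner entries, because such products span a dense subspace of $L^1$.

The subintervals divide the range of the outer entries into $N^m$ boxes. The boxes in which two entries of one column share a subinterval have total volume $O(1/N)$. On every other box, by the symmetry of $H$, the average of $H\circ\chi^N$ over the outer entries equals $H_{J,k}(l_1,\dots,l_m)$ for some $l_1<\dots<l_m$ in $\mathbb{M}$ with $l_1>N$. By \eqref{conv}, the integral of this average against $f_2$ converges to that of $H^*_{J,k}$, uniformly over these boxes. The oscillation of $f_1$ on a box tends to zero uniformly as well. Hence $\int(H\circ\chi^N)f_1f_2\to\int H^*f_1f_2$, which completes the proof. \hfill$\Box$

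\subsubsection{Positive dependence of the Markov alternatives}\label{sec:markov}

Let $d=1$, $e=(1,1,1)$, $n\ge3$ and $b\in\cB_+$, and put $U_t=F(X_t)$. Since $b$ is centered, the normalizing constant in \eqref{alt} is $1+O(\theta^2)$. Each term $b(U_t,U_{t+1})$ with $t\neq1$ contains a variable other than $U_1$ and $U_2$, and it integrates to zero with respect to that variable. Hence $(U_1,U_2)$ has the density $1+\theta b+O(\theta^2)$, with a remainder that is uniform on $(0,1)^2$. As $\int_0^1|x-I(u\le x)|\,du=2x(1-x)$, we obtain
\[
\operatorname{Cov}\big(I(U_1\le x),I(U_2\le y)\big)=\theta Q_b(x,y)+O(\theta^2)\,x(1-x)y(1-y)
\]
uniformly in $x,y\in(0,1)$. By the definition of $\cB_+$, this is positive for all $x,y\in(0,1)$ once $\theta$ is small. Thus $X_1$ and $X_2$ are PQD and not independent, and $\Prob^e_{F,b,\theta}\in\mathcal{M}$. \hfill$\Box$

\end{document}
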